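\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ffi}{\varphi}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Cc}{C^\infty_{\mathrm c}}
\newcommand{\nn}[2]{\|#1\|_{(#2)}}

\title[Linear convergence of $s$-fractional heat flows]{A geometric characterization of linear convergence for $s$-fractional heat flows as $s\to 0^+$}
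\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a bounded Lipschitz set, the renormalized $s$-fractional heat flows with Dirichlet conditions are known to converge, as $s\to0^+$, to the flow of the logarithmic Laplacian. We find the optimal rate and the exact class of sets on which it holds.

The error is $O(s)$, uniformly on bounded time intervals and in every $L^q$ with $q<\infty$, for all smooth data, if and only if the set can be filled up to a measure $O(\sigma^\infty)$ by subsets of fractional $\sigma$-perimeter $O(1/\sigma)$. The same condition is equivalent to the existence of a complete asymptotic expansion in powers of $s$, which at positive times holds in operator norm.

Every set with finite fractional perimeter of some order satisfies the condition, and on such sets the expansion diverges for every nonzero datum. If the power modulus of continuity of the characteristic function is replaced by any weaker one, the flows may fail to converge to the logarithmic flow.
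\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $\Omega\subset\R^d$ be a bounded open set and let $\omega_d$ be the volume of the unit ball. We study the limit $s\to0^+$ of the renormalized fractional heat equation
\begin{equation}\label{flow}
u_t+(-\Delta)^su-\frac{d\omega_d}{s}\,u=0\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^d\setminus\Omega,\qquad u(0)=f,
\end{equation}
where $(-\Delta)^su(x)=\int_{\R^d}(2u(x)-u(x+z)-u(x-z))|z|^{-d-2s}\ud z$. The spatial operator in \eqref{flow} equals
$$
2\,\mathrm{p.v.}\int_{\R^d}\frac{u(x)\chi_{B_1}(z)-u(x+z)}{|z|^{d+2s}}\ud z .
$$
This expression makes sense for $s=0$ as well. It then defines the $0$-fractional Laplacian, which is an affine function of the logarithmic Laplacian of Chen and Weth \cite{CW}. For $s\in[0,1)$ we denote the solution by $S_s(t)f$.

Crismale, De Luca, Kubin, Ninno and Ponsiglione \cite[Theorem 4.5]{CDKNP} proved that, if $\Omega$ is Lipschitz and the initial data converge with bounded energies, then the solutions of \eqref{flow} converge to the solution of the problem with $s=0$. The convergence is strong in $H^1([0,T];L^2(\Omega))$ for well prepared data. Their argument rests on $\Gamma$-convergence and gives no rate.

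Most of the finer results at $s=0$ concern stationary problems on regular domains. First order expansions were obtained for the Dirichlet eigenvalues of $(-\Delta)^s$ in \cite{CW,FJW} and for the Poisson problem in \cite{JSW}. After the renormalization in \eqref{flow}, they correspond to convergence without a rate. Chen \cite{C} expanded $(-\Delta)^su$ to all orders for a fixed H\"older function $u$, and left open the higher order expansion of the first eigenvalue. On Lipschitz sets, Daoud and Hajaiej \cite{DH} recently obtained rates as $s\to0^+$ for the eigenvalues of the related operator $\frac{\mathrm d}{\mathrm ds}(-\Delta)_p^s$, and a power modulus of continuity in $L^p$ for the first logarithmic eigenfunction. Quantitative and higher order results for $s\to1^-$, a limit which we do not treat, can be found in \cite{BdT,JSW2,KPT}.

Our aim is to determine how fast $S_s(t)$ converges to $S_0(t)$, and on which sets. The rate is never better than linear (Remark \ref{rem:optimal}). Let $P_\sigma$ be the fractional perimeter of order $\sigma$. Our main result, Theorem \ref{main}, states that
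\begin{equation}\label{introrate}
\sup_{0\le t\le T}\|S_s(t)f-S_0(t)f\|_{L^q(\Omega)}=O(s)\qquad\text{for all }q<\infty\text{ and }f\in C^\infty(\R^d)
\end{equation}
\emph{if and only if} there are measurable sets $E_\sigma\subset\Omega$ such that, as $\sigma\to0^+$,
\begin{equation}\label{introgeom}
P_\sigma(E_\sigma)=O(1/\sigma)\qquad\text{and}\qquad|\Omega\setminus E_\sigma|=O(\sigma^N)\quad\text{for every }N .
\end{equation}
Here $1/\sigma$ is the order of magnitude of the $\sigma$-perimeter of a ball. The rate also improves itself. A bound $O(s^\gamma)$ in \eqref{introrate} for the single datum $f=1$, with some $\gamma>0$ independent of $q$, implies \eqref{introgeom}. In turn, \eqref{introgeom} implies a complete expansion
\begin{equation}\label{introexp}
S_s(t)\sim S_0(t)+sU_1(t)+s^2U_2(t)+\cdots,
\end{equation}
valid in the operator norm of $L^2(\Omega)$ for $t>0$, and uniformly down to $t=0$ for data with any positive Sobolev regularity. The convergence theorem of \cite{CDKNP} follows on all such sets, and so does a complete expansion of each eigenvalue (Remarks \ref{rem:source} and \ref{rem:eigen}). We do not claim that \eqref{introgeom} is necessary for a linear rate at one fixed time or for one fixed $q$.

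Condition \eqref{introgeom} holds whenever $|\Omega\triangle(\Omega+h)|\le M|h|^\sigma$ for some $\sigma>0$. Theorem \ref{threshold} shows that, among moduli of continuity, powers are the exact threshold even for mere convergence. For every concave modulus which is not bounded by a power, we construct an open set with that modulus on which $S_s(t)f\not\to S_0(t)f$ for some $f\in\Cc(\Omega)$. Finally, Theorem \ref{divergence} shows that on sets with finite fractional perimeter the series \eqref{introexp} diverges for \emph{every} nonzero datum, at generic times.

The sufficiency of \eqref{introgeom} comes from an estimate on the sets $E_\sigma$ whose constants are polynomial in $1/\sigma$ (Theorem \ref{quant}). On such rough sets, cutting off a function costs integrability. The flow restores it by hypercontractivity (see \cite{PLQR} for this effect in the case of operators of order zero). We therefore use a scale of norms in which integrability and smoothness increase together, and we estimate the perturbation series in this scale by the method of Ovsyannikov \cite{O}. For the necessity, the sets $E_\sigma$ are superlevel sets of $S_s(t)1$ at the time $t=e^{-1/s}$.

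Section \ref{sec:prel} fixes the setting. Section \ref{sec:quant} contains the quantitative estimates on sets with finite fractional perimeter, and Section \ref{sec:rigid} the uniqueness result behind the divergence. The main results are stated and proved in Section \ref{sec:main}.

\section{The renormalized flows on general sets}\label{sec:prel}
In this section we introduce the geometric condition and the flows. Throughout the paper $d\ge1$, $\Omega\subset\R^d$ is a nonempty bounded open set, $R:=1+\operatorname{diam}\Omega$, and $T>0$. Functions defined on a set are extended by zero. We write $\|\cdot\|_q$ for the norm of $L^q(\R^d)$, and we set $\langle u,v\rangle:=\int uv$, $D_hu:=u(\cdot+h)-u$ and $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$. For $\ep\ge0$, $H^\ep(\Omega)$ is the space of restrictions to $\Omega$ of functions in $H^\ep(\R^d)$, with the quotient norm. The symbol $O(\sigma^\infty)$ means $O(\sigma^N)$ for every $N$.

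\subsection{Fractional perimeters}
For $\sigma\in(0,1)$ and a measurable set $E\subset\Omega$ let
$$
P_\sigma(E):=\int_E\int_{\R^d\setminus E}\frac{\ud y\ud x}{|x-y|^{d+\sigma}}=\frac12\int_{\R^d}\frac{|E\triangle(E+z)|}{|z|^{d+\sigma}}\ud z .
$$
Averaging $\|D_hu\|_q\le\|D_zu\|_q+\|D_{h-z}u\|_q$ over $z\in B_{|h|/2}(h/2)$ gives
\begin{equation}\label{average}
\|D_hu\|_q^q\le C(d)\,|h|^\beta\int_{B_{|h|}}\frac{\|D_zu\|_q^q}{|z|^{d+\beta}}\ud z\qquad(q=1,2,\ \beta\ge0).
\end{equation}
Hence $E$ has finite fractional perimeter of some order if and only if, for some $M>0$ and $\sigma\in(0,1]$,
\begin{equation}\label{H}
|E\triangle(E+h)|\le M|h|^\sigma\qquad\text{for }|h|\le1 .
\end{equation}

\begin{definition}
The set $\Omega$ is \emph{rapidly exhaustible} if there are measurable sets $E_\sigma\subset\Omega$ with $P_\sigma(E_\sigma)=O(1/\sigma)$ and $|\Omega\setminus E_\sigma|=O(\sigma^\infty)$ as $\sigma\to0^+$.
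\end{definition}

\begin{remark}\label{rem:class}
If $\Omega$ satisfies \eqref{H}, in particular if it is Lipschitz, one can take $E_\sigma=\Omega$. The class is strictly larger. For each $j\ge1$ take $\lceil e^{dj^2-j}\rceil$ balls of radius $e^{-j^2}$, in such a way that all the doubled balls are disjoint and lie in a bounded set. Their union $\Omega$ has $P_\sigma(\Omega)\ge c\sum_je^{\sigma j^2-j}=+\infty$ for every $\sigma$. However, the balls with $j\le1/(2\sigma)$ form an admissible $E_\sigma$.
\end{remark}

\subsection{Energies and flows}
For $s\in[0,1)$ we set $j_s(z):=2|z|^{-d-2s}\chi_{B_R\setminus B_1}(z)$ and
$$
\Q_s(u,v):=\int_{B_1}\frac{\langle D_zu,D_zv\rangle}{|z|^{d+2s}}\ud z,\qquad\E_s(u,v):=\Q_s(u,v)-\langle j_s*u,v\rangle .
$$
For a measurable set $E\subset\Omega$ let $\HH^s_0(E):=\{u\in L^2(E):\Q_s(u,u)<+\infty\}$. Thus the exterior condition is imposed almost everywhere, and $\frac12\E_s(u,u)$ is the renormalized energy $G^s_1(u)+J^s_1(u)$ of \cite{CDKNP}. For $s>0$ and $u\in\HH^s_0(E)$ one has $\E_s(u,u)=[u]_s^2-\frac{d\omega_d}s\|u\|_2^2$, where $[u]_s$ is the Gagliardo seminorm on $\R^d$.

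We only consider cases in which $\HH^s_0(E)$ is dense in $L^2(E)$. This is so if $E$ is open. It is also so if \eqref{H} holds and $2s<\sigma$, because then $\chi_E\ffi\in\HH^s_0(E)$ for all $\ffi\in\Cc(\R^d)$. The closed form $\E_s$ on $\HH^s_0(E)$ defines a self-adjoint operator $A^E_s\ge-\lambda$ in $L^2(E)$, where $\lambda:=2|\Omega|$. We put
$$
S^E_s(t)f:=e^{-tA^E_s}(\chi_Ef),
$$
and we omit $E$ when it is clear. For $E=\Omega$ this is the solution of \eqref{flow}.

The form $\Q_s$ on the whole of $L^2(\R^d)$ defines the Fourier multiplier $\G_s$ with symbol $g_s(\xi)=2\int_{B_1}(1-\cos\xi\cdot z)|z|^{-d-2s}\ud z$. The operator $e^{-t\G_s}$ is the convolution with a probability measure. By scaling, there is $c_0=c_0(d)\in(0,1]$ such that
\begin{equation}\label{symbol}
g_s(\xi)\ge g_0(\xi)\ge c_0\log\langle\xi\rangle-C(d).
\end{equation}
In particular $\HH^s_0(E)$ embeds compactly in $L^2(E)$, and $A^E_s$ has an orthonormal basis of eigenfunctions.

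\subsection{Gain of integrability}
We define
$$
\kappa:=\frac{c_0}{16(d+1)(T+1)},\qquad\frac1{p_\theta}:=\frac12-\theta\quad\text{for }\theta\in[0,\tfrac14].
$$
The inequalities of Hausdorff--Young and H\"older give
\begin{equation}\label{sobolev}
\|u\|_{p_\theta}\le C(d)\|u\|_{H^{(d+1)\theta}(\R^d)} .
\end{equation}

\begin{lemma}\label{hyper}
There is $C=C(d,R,T)$ such that, for $t\in[0,T]$ and $0\le\theta\le\theta'\le\min\{\theta+4\kappa t,\frac14\}$,
$$
\|S^E_s(t)f\|_\infty\le C\|f\|_\infty,\qquad\|S^E_s(t)f\|_{p_{\theta'}}\le C\|f\|_{p_\theta}.
$$
\end{lemma}
\begin{proof}
Let $f\in L^2(E)$ and let $A^\circ$ be the operator of $\Q_s$ on $\HH^s_0(E)$. For $\nu>0$ put $v=(\nu+A^\circ)^{-1}f$ and $w=(\nu+\G_s)^{-1}|f|\ge0$. Testing both equations with $(\pm v-w)_+\in\HH^s_0(E)$ shows that $|v|\le w$. By the exponential formula,
\begin{equation}\label{domination}
|e^{-tA^\circ}f|\le e^{-t\G_s}|f| .
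\end{equation}
The operator $A^\circ-A^E_s=\chi_E(j_s*\cdot)$ is bounded from $L^2$ to $L^\infty$. Hence Duhamel's formula gives $|S^E_s(t)f|\le e^{-t\G_s}|f|+C\|f\|_2\chi_E$, and it is enough to consider $e^{-t\G_s}$.

This operator is a contraction on $L^\infty$. Let $\eta:=(\theta'-\theta)/(1-2\theta)\le\min\{8\kappa t,\frac14\}$. By \eqref{symbol} and \eqref{sobolev}, $e^{-t\G_s}$ maps $L^2$ to $L^{p_\eta}$ with norm at most $C$. The Riesz--Thorin theorem concludes the proof.
\end{proof}

\section{Quantitative estimates on sets with finite fractional perimeter}\label{sec:quant}
In this section $E\subset\Omega$ is a measurable set satisfying \eqref{H}. We write $\chi:=\chi_E$, $S_s:=S_s^E$ and $\alpha:=\sigma/8$. The constants $c,C>0$ depend only on $d,R,M,T$, and in particular \emph{not on $\sigma$}.

Expanding the kernel in powers of $s$ produces the operators
\begin{equation}\label{Lk}
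L_ku:=2\chi\int_{B_R}\frac{u\,\chi_{B_1}(z)-u(\cdot+z)}{|z|^d}\,\frac{(-2\log|z|)^k}{k!}\ud z\qquad(k\ge0),
\end{equation}
whose kernels also appear in \cite{C}. The coefficients $u_n(t)=U_n(t)f$ of the expansion will solve
\begin{equation}\label{hierarchy}
\partial_tu_n+\sum_{k=0}^nL_ku_{n-k}=0,\qquad u_0(0)=\chi f,\qquad u_n(0)=0\quad(n\ge1).
\end{equation}

\begin{theorem}\label{quant}
There are bounded symmetric operators $U_n(t)$ on $L^2(\Omega)$, for $n\ge0$ and $t\ge0$, with $U_0=S_0$ and with the following property. Let $n\ge1$, $t\in[0,T]$, $\ep\in[0,1]$, $f\in H^\ep(\Omega)$ and $0<ns\le c\sigma(t+\ep)$. Then $r_n(t):=S_s(t)f-\sum_{k<n}s^kU_k(t)f$ satisfies
\begin{equation}\label{quantest}
s^n\|U_n(t)f\|_2+\|r_n(t)\|_2+\sigma(t+\ep)\|\partial_tr_n(t)\|_2\le\Big(\frac{Cns}{\sigma^6(t+\ep)}\Big)^n\|f\|_{H^\ep(\Omega)} .
\end{equation}
\end{theorem}

The second result compares the flows on $E$ and on $\Omega$. It requires no regularity of $\Omega$.

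\begin{proposition}\label{compare}
For $0\le s\le\sigma/64$, $t\in[0,T]$ and $\ep\in[0,1]$ with $t+\ep>0$,
$$
\|S^\Omega_s(t)f-S^E_s(t)f\|_2\le C\big(\sigma^{-1}|\Omega\setminus E|^{1/2}\big)^{\kappa\max\{t,\ep\}}\|f\|_{H^\ep(\Omega)} .
$$
\end{proposition}

\subsection{A scale of norms}
For $\gamma\in[0,\frac12]$ and $\theta\in[0,\frac14]$ we set
$$
\NN_\gamma(u):=\sup_{0<|h|\le1}\frac{\|D_hu\|_2}{2|h|^\gamma},\qquad\nn u\theta:=\max\big\{\|u\|_2,\ \|u\|_{p_\theta},\ \NN_{\alpha\theta}(u)\big\},
$$
and $X_\theta:=\{u\in L^2(E):\nn u\theta<+\infty\}$. For $u\in L^2(E)$ we also set
$$
\nn u{-\theta}:=\sup\{|\langle u,v\rangle|:v\in X_\theta,\ \nn v\theta\le1\}.
$$
The norms increase with the index, $\nn u0=\|u\|_2$, and $\nn u{a\theta}\le\|u\|_2^{1-a}\nn u\theta^a$ for $a\in[0,1]$ and $\theta\ge0$.

Uniformly in $\gamma\in[0,\frac12]$ we have the equivalence
\begin{equation}\label{tails}
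\|u\|_2+\NN_\gamma(u)\simeq\sup_{\Lambda\ge1}\Lambda^\gamma\|\hat u\|_{L^2(\{\langle\xi\rangle\ge\Lambda\})}.
\end{equation}
To bound the right-hand side, average $\|D_hu\|_2^2$ over $|h|\le1/\Lambda$. For the converse, use $|e^{ih\cdot\xi}-1|\le2$ where $\langle\xi\rangle\ge1/|h|$, and $|e^{ih\cdot\xi}-1|\le|h|\langle\xi\rangle$ on the remaining dyadic shells.

The assumption \eqref{H} enters through H\"older's inequality:
\begin{equation}\label{holder}
\|v\,D_h\chi\|_2\le C|h|^{\sigma\theta}\|v\|_{p_\theta}\qquad(|h|\le1).
\end{equation}
Since $D_h(\chi u)=\chi(\cdot+h)D_hu+uD_h\chi$, \eqref{holder} and \eqref{sobolev} give
\begin{equation}\label{cutoff}
\nn{\chi u}\theta\le C\nn u\theta\le C\|u\|_{H^{(d+1)\theta}(\R^d)}\qquad(0\le\theta\le\tfrac14).
\end{equation}

\begin{lemma}\label{loss}
The operators $L_k$ are well defined and symmetric on $\bigcup_{\theta>0}X_\theta$. For $u$ in this space and $-\frac14\le\theta<\theta+\delta\le\frac14$,
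$$
\nn{L_ku}\theta\le\Big(\frac C{\sigma\delta}\Big)^{k+1}\nn u{\theta+\delta}.
$$
\end{lemma}
\begin{proof}
Let first $\theta\ge0$ and $\nn u{\theta+\delta}=1$. For $|z|\le1$ we have $\|D_zu\|_2\le2|z|^{\alpha(\theta+\delta)}$ and $\|D_zu\|_{p_{\theta+\delta}}\le2$. Hence $\|D_zu\|_{p_\theta}\le2|z|^{\alpha\delta}$ by interpolation. Moreover, for $|h|\le1$,
$$
\|D_hD_zu\|_2\le4\min\{|h|,|z|\}^{\alpha(\theta+\delta)}\le4|h|^{\alpha\theta}|z|^{\alpha\delta}.
$$
Thus $\nn{D_zu}\theta\le2|z|^{\alpha\delta}$. Now
$$
\int_{B_1}|z|^{\alpha\delta-d}\frac{(-2\log|z|)^k}{k!}\ud z=\frac{d\omega_d2^k}{(\alpha\delta)^{k+1}},
$$
and the region $1<|z|<R$ contributes at most $C^{k+1}$ to \eqref{Lk}. The estimate follows from \eqref{cutoff}.

Symmetry holds because the kernels are even, and it gives the case $\theta+\delta\le0$ by duality. If $\theta<0<\theta+\delta$, one of the intervals $[\theta,0]$ and $[0,\theta+\delta]$ has length at least $\delta/2$. We use the estimate on that interval and the monotonicity of the norms.
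\end{proof}

Consequently, for complex $s$ with $|s|\le c\sigma\delta$, the operators $L^s_k:=\sum_{i\ge0}s^iL_{k+i}$ satisfy the estimate of Lemma \ref{loss} with an additional factor $2$. We write $L(s):=L_0^s$. For $u\in X_\theta$ with $\theta>0$ and $|s|\le c\sigma\theta$, dominated convergence gives
\begin{equation}\label{Ls}
L(s)u=2\chi\int_{B_R}\frac{u\,\chi_{B_1}(z)-u(\cdot+z)}{|z|^{d+2s}}\ud z .
\end{equation}
If in addition $s\ge0$, then $u\in D(A_s)$ and $A_su=L(s)u$, because $D_{-z}D_z=-D_z-D_{-z}$.

\subsection{The exterior flux}
The zero extension of a solution satisfies an equation in the whole of $\R^d$, with a source given by
$$
K_sv:=2(1-\chi)\int_{B_1}\frac{v(\cdot+z)}{|z|^{d+2s}}\ud z .
$$
The next lemma shows that $K_s$ turns integrability into smoothness.

\begin{lemma}\label{flux}
Let $\vartheta\in(0,\frac18]$, $b:=\sigma\vartheta$, $0\le s\le b/8$ and $v\in L^{p_\vartheta}(E)$. Then
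\begin{equation}\label{fluxest}
\|K_sv\|_2+\NN_{b/4}(K_sv)\le\frac Cb\|v\|_{p_\vartheta}.
\end{equation}
If also $v\in D(A_s)$, then $v\in D(\G_s)$ and
\begin{equation}\label{wholespace}
\G_sv=A_sv+\chi(j_s*v)-K_sv .
\end{equation}
\end{lemma}
\begin{proof}
Let $\|v\|_{p_\vartheta}=1$. For $i\ge0$ let $k_i$ be the restriction of $2|z|^{-d-2s}$ to $\{2^{-i-1}\le|z|<2^{-i}\}$, and let $w_i:=(1-\chi)(k_i*v)$. Then $K_sv=\sum_iw_i$, $\|k_i\|_1\le C2^{2si}$ and $\|D_hk_i\|_1\le C2^{2si}2^i|h|$.

Since $(1-\chi)v(\cdot+z)=v(\cdot+z)D_z\chi$, \eqref{holder} gives $\|w_i\|_2\le C2^{2si}2^{-ib}$. The product rule and \eqref{holder} also give $\|D_hw_i\|_2\le C2^{2si}(2^i|h|+|h|^b)$. We use the first bound if $2^i>|h|^{-1/2}$ and the second one otherwise. In both cases
$$
\|D_hw_i\|_2\le C2^{2si}2^{-ib/2}|h|^{b/4}\le C2^{-ib/4}|h|^{b/4}.
$$
Summing over $i$ proves \eqref{fluxest}.

Let $v\in D(A_s)$ and $\ffi\in\Cc(\R^d)$. Then $\Q_s(v,\chi\ffi)=\langle A_sv+\chi(j_s*v),\ffi\rangle$. Since $v(1-\chi)\ffi=0$, we also have $\Q_s(v,(1-\chi)\ffi)=-\langle K_sv,\ffi\rangle$. As $\Cc(\R^d)$ is a form core for $\G_s$, \eqref{wholespace} follows.
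\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
Put $W(t):=S^\Omega_s(t)-S^E_s(t)$ and $\eta:=\sigma^{-1}|\Omega\setminus E|^{1/2}$. Let $|f|,|g|\le\chi_\Omega$, and let $u(\tau):=S^\Omega_s(\tau)f$ and $v(\tau):=S^E_s(t-\tau)g$. Both functions are uniformly bounded by Lemma \ref{hyper}. By Lemma \ref{flux} with $\vartheta=\frac18$, for $0<\tau<t$,
$$
\Big|\frac{\mathrm d}{\mathrm d\tau}\langle u,v\rangle\Big|=\big|\langle u,A^E_sv\rangle-\E_s(u,v)\big|=\Big|\int_{\Omega\setminus E}u\,(K_sv+j_s*v)\ud x\Big|\le C\eta .
$$
Integrating, and using $|\langle u(t),(1-\chi)g\rangle|\le C\eta$, we get $|\langle W(t)f,g\rangle|\le C\eta$. Choosing $g$ proportional to $W(t)f$ gives $\|W(t)\|_{L^\infty\to L^2}\le C\eta^{1/2}$. By interpolation, $\|W(t)\|_{L^{p_\theta}\to L^2}\le C\eta^\theta$.

If $\ep\ge t$, we take $\theta=\kappa\ep$ and use \eqref{sobolev}. If $\ep<t$, we take $\theta=\kappa t$ and apply Lemma \ref{hyper} to
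\[
W(t)=W(\tfrac t2)S^\Omega_s(\tfrac t2)+\big(W(\tfrac t2)S^E_s(\tfrac t2)\big)^* .\qedhere
\]
\end{proof}

\subsection{Smoothing}
We now show that the flows move up the scale at a fixed speed.

\begin{proposition}\label{smoothing}
Let $t\in(0,T]$ and $f\in L^2(E)$.
\begin{itemize}
\item[(i)] If $\theta\in[0,\frac18]$, $\theta'=\theta+2\kappa t$ and $0\le s\le\alpha\theta'/2$, then $\nn{S_s(t)f}{\theta'}\le C\sigma^{-1}\nn f\theta$.
\item[(ii)] If $\theta$ and $\theta'=\theta+\kappa t$ lie in $[-\frac18,\frac18]$, and either $s=0$ or $0<s\le\alpha\theta'/2$, then $\nn{S_s(t)f}{\theta'}\le C\sigma^{-2}\nn f\theta$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Let $\nn f\theta=1$ and $u(\tau):=S_s(\tau)f$. By Lemma \ref{hyper}, only $\NN_{\alpha\theta'}(u(t))$ has to be estimated. Put $t_*:=t/2$ if $\theta\le2\kappa t$, and $t_*:=0$ otherwise. In the first case $\theta'\le4\kappa t$, and in the second case $\theta'/2\le\theta$. In both cases Lemma \ref{hyper}, \eqref{symbol} and \eqref{tails} give
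$$
\sup_{t_*\le\tau\le t}\|u(\tau)\|_{p_{\theta'/2}}\le C,\qquad\NN_{\alpha\theta'}\big(e^{-(t-t_*)\G_s}u(t_*)\big)\le C .
$$
We apply Lemma \ref{flux} with $\vartheta=\theta'/2$, so that $b/4=\alpha\theta'$. On $(t_*,t)$ we obtain
$$
\partial_\tau u+\G_su=F:=\chi(j_s*u)-K_su,\qquad\|F\|_2+\NN_{\alpha\theta'}(F)\le\frac C{\sigma\theta'} .
$$
For the first term of $F$ we used \eqref{cutoff} and the fact that $j_s$ is bounded in $BV\cap L^\infty$. The operators $e^{-\tau\G_s}$ are contractions and commute with translations. Hence Duhamel's formula on $[t_*,t]$ gives $\NN_{\alpha\theta'}(u(t))\le C+Ct/(\sigma\theta')\le C/\sigma$.

(ii) For $\theta\ge0$ this is contained in (i). For $\theta'\le0$ we have $s=0$, and the claim follows by duality. If $\theta<0<\theta'$, then $-\kappa t\le\theta$ and $\theta'\le\kappa t$. By (i), $S_s(t/2)$ raises the index from $0$ to $\kappa t$ at a cost $C/\sigma$. By duality it raises it from $-\kappa t$ to $0$ at the same cost. We compose the two estimates.
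\end{proof}

\subsection{Proof of Theorem \ref{quant}}
Let $Y:=\bigcap_{0\le\theta<1/8}X_\theta$. This space is invariant under $L_k$ and $S_0(t)$. By interpolation, an $L^2$-continuous curve which is bounded in each of these spaces $X_\theta$ is continuous in each of them. For $f\in Y$ we can therefore define $u_0(t):=S_0(t)f$ and
$$
u_n(t)=U_n(t)f:=-\sum_{k=1}^n\int_0^tS_0(t-\tau)L_ku_{n-k}(\tau)\ud\tau .
$$
These curves are continuous in $X_\theta$ for all $\theta<\frac18$, and they are classical solutions of \eqref{hierarchy}. Iterating the definition,
\begin{equation}\label{dyson}
U_n(t)f=\sum_{m=1}^n(-1)^m\sum_{\substack{k_1+\dots+k_m=n\\k_i\ge1}}\int_{\Sigma_m}S_0(t_0)L_{k_1}S_0(t_1)\cdots L_{k_m}S_0(t_m)f\ud t_1\cdots\mathrm dt_m,
\end{equation}
where $\Sigma_m=\{t_i\ge0,\ t_0+\dots+t_m=t\}$ has measure $t^m/m!$. In particular $U_n(t)$ is symmetric. By \eqref{hierarchy} and \eqref{Ls},
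\begin{equation}\label{remeq}
\partial_tr_n+A_sr_n=-s^n\sum_{k=1}^nL^s_ku_{n-k},\qquad r_n(0)=0 .
\end{equation}
Hence $s^{-n}r_n(t)$ is given by \eqref{dyson} with the first two factors $S_0(t_0)L_{k_1}$ replaced by $S_s(t_0)L^s_{k_1}$.

Let $\mu:=\kappa(t+\ep)\le\frac1{16}$. We estimate each product from right to left, starting from the index $\kappa\ep$. The semigroup at time $t_i$ raises the index by $\kappa t_i$, by Proposition \ref{smoothing}(ii). Each of the $m$ remaining factors lowers it by $\delta:=\mu/(2m)$, by Lemma \ref{loss}. The index stays in $[-\mu/2,\mu]$ and ends at $\mu/2$. The conditions $s\le c\sigma\delta$ and $s\le\alpha\mu/4$, which are needed for $L^s_{k_1}$ and $S_s(t_0)$, follow from the assumption on $ns$ if $c$ is small. There are at most $2^n$ choices of $(k_1,\dots,k_m)$, so
\begin{align*}
\nn{u_n(t)}{\mu/2}+s^{-n}\nn{r_n(t)}{\mu/2}&\le2^n\sum_{m=1}^n\Big(\frac C{\sigma^2}\Big)^{m+1}\Big(\frac{Cn}{\sigma\mu}\Big)^{n+m}\frac{t^m}{m!}\,\nn f{\kappa\ep}\\
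&\le\Big(\frac{Cn}{\sigma^6\mu}\Big)^n\nn f{\kappa\ep}.
\end{align*}
Here we used $t/\mu\le1/\kappa$ and $\sum_mn^m/m!\le e^n$. The bound on $\partial_tr_n$ follows from \eqref{remeq}, by Lemma \ref{loss} with $\theta=0$ and $\delta=\mu/2$.

Finally, for $\ffi\in\Cc(\R^d)$ we have $\chi\ffi\in Y$ and $\nn{\chi\ffi}{\kappa\ep}\le C\|\ffi\|_{H^\ep(\R^d)}$, by \eqref{cutoff}. By density, $U_n(t)$ extends to $L^2(E)$. We set $U_n(t)f:=U_n(t)(\chi f)$ on $L^2(\Omega)$, and \eqref{quantest} follows, again by density.\qed

\section{A uniqueness result for the ranges of the flows}\label{sec:rigid}
In this section we show that no nonzero function is reached by all the flows of small order. The set $\Omega$ is an arbitrary bounded open set, and $S_s=S_s^\Omega$.

\begin{theorem}\label{rigid}
Let $\rho\in(0,1)$. If $f$ belongs to the range of $S_s(1)$ for every $s\in(0,\rho)$, then $f=0$.
\end{theorem}

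We shall prove that the spherical means of $f$ centered on the boundary of $V:=\R^d\setminus\overline\Omega$ vanish. That this forces $f=0$ goes back to \cite{ABK}; we include a short argument.

Let $y\in V$ and let $x_0$ be a point of $\overline\Omega$ nearest to $y$. Such points $x_0$ are dense in $\partial V$. Moving $y$ towards $x_0$, we may assume that $\overline{B_a(y)}\cap\overline\Omega=\{x_0\}$, where $a:=|y-x_0|\le1$. The function $\eta\mapsto|\Omega\cap B_{a+\eta}(y)|$ is continuous, and it vanishes only at $\eta=0$. For small $r>0$ we can thus choose $\eta$ so that
$$
F_r:=\Omega\cap B_{a+\eta}(y)\quad\text{has measure }r^{d+1}.
$$
The sets $F_r$ shrink to $x_0$ as $r\to0^+$.

\begin{lemma}\label{growth}
Let $s\in(0,1)$ and $w\in D(A_s)$, with $w$ and $A_sw$ bounded. There are $\beta\in(0,s]$ and $C>0$ such that, for all small $r$,
$$
|w(x)|\le C\big(r+\operatorname{dist}(x,F_r)\big)^\beta\qquad\text{for a.e. }x\in\R^d .
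$$
\end{lemma}
\begin{proof}
The operator $A:=A_s+d\omega_d/s$ is associated with $[\,\cdot\,]_s^2$. The proof of \eqref{domination} gives $|e^{-tA}w|\le\pi_t*|w|$, where $\pi_t(x)=t^{-d/(2s)}\pi_1(t^{-1/(2s)}x)$ is the heat kernel of $(-\Delta)^s$ in $\R^d$. Recall that $\pi_1$ is a positive, bounded, continuous probability density with finite moments of order less than $2s$. Therefore
\begin{equation}\label{submean}
|w|\le t\|Aw\|_\infty+\pi_t*|w|
\end{equation}
outside a null set, which can be taken independent of $t>0$ by continuity.

Let $\varrho(x):=r+\operatorname{dist}(x,F_r)$ and $N:=\|w/\varrho^\beta\|_\infty<+\infty$. If $\varrho=\varrho(x)\le a$, then $B_{2\varrho}(x)\cap B_{a+\eta}(y)$ contains a ball of radius $\varrho/2$. Hence
$$
|B_{2\varrho}(x)\setminus\Omega|\ge\omega_d(\varrho/2)^d-r^{d+1}\ge c\varrho^d .
$$
We use \eqref{submean} with $t=\varrho^{2s}$. Since $\varrho(\cdot)$ is $1$-Lipschitz,
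$$
|w(x)|\le C\varrho^{2s}+N\varrho^\beta\int_{\R^d}\pi_1(\zeta)(1+|\zeta|)^\beta\chi_\Omega(x+\varrho\zeta)\ud\zeta\le\big(C+(1-c')N\big)\varrho^\beta,
$$
for some $c'\in(0,1)$, provided that $\beta$ is small. Both $c'$ and $\beta$ are independent of $r$ and $x$. Where $\varrho(x)>a$, the ratio $|w|/\varrho^\beta$ is at most $a^{-\beta}\|w\|_\infty$. Thus $N\le C+(1-c')N$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
By the domination just used, $S_s(\frac12)$ maps $L^2$ to $L^\infty$ for $s>0$. So $A^k_sf$ is bounded for all $k\ge0$ and $s\in(0,\rho)$. Fix $s_1\in(0,\rho)$. Then $f\in H^{s_1}(\R^d)$, and Lemma \ref{growth} applies to $f$ with $s=s_1$ and some exponent $\beta$. Letting $r\to0^+$ we get $|f(x)|\le C|x-x_0|^\beta$. Define
$$
\phi_r(z):=\frac1{|F_r|}\int_{F_r}\big(f(x)\chi_{B_1}(z)-f(x+z)\big)\ud x .
$$
For $|z|<1$, Lemma \ref{growth} and the Cauchy--Schwarz inequality give
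\begin{equation}\label{phir}
|\phi_r(z)|\le C\min\big\{(r+|z|)^\beta,\ r^{-(d+1)/2}|z|^{s_1}\big\}\le C|z|^\gamma,\qquad\gamma:=\frac{\beta s_1}{d+1}.
\end{equation}
For the last step, use the first bound if $r^{d+1}\le|z|^{s_1}$ and the second one otherwise.

Let $0<2s<\gamma$. As $f\in H^{s_1}(\R^d)$, the function $A_sf$ is given by the integral in \eqref{Ls}. Its average over $F_r$ is therefore $2\int\phi_r(z)|z|^{-d-2s}\ud z$. This average tends to zero with $r$, by Lemma \ref{growth} applied to $w=A_sf$. By \eqref{phir}, the region $|z|<\delta$ contributes $O(\delta^{\gamma-2s})$, uniformly in $r$. The remaining part is the average over $F_r$ of a multiple of $f$ plus the continuous function $-2\int_{|z|>\delta}f(\cdot+z)|z|^{-d-2s}\ud z$. Letting $r\to0^+$ and then $\delta\to0^+$, we find
$$
\int_0^\infty m(\varrho)\varrho^{-1-2s}\ud\varrho=0,\qquad m(\varrho):=\int_{\mathbb S^{d-1}}f(x_0+\varrho e)\ud e .
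$$
The left-hand side is holomorphic for $\operatorname{Re}s<\beta/2$, so it vanishes for imaginary $s$. There it is the Fourier transform of the integrable function $\tau\mapsto m(e^\tau)$. Hence $m=0$ a.e.

It follows that the solution $h(t,x)$ of the classical heat equation in $\R^d$ with datum $f$ vanishes at $x_0$ for all $t>0$. By density it vanishes on $\partial V$, so $h(t,\cdot)\in H^1_0(V)$. Then $\int_Vh^2\ud x$ is nonincreasing in $t$, and it tends to $0$ as $t\to0^+$. So $h=0$ in $V$. Since $h$ is analytic in $x$, we get $h=0$ everywhere and $f=0$.
\end{proof}

\section{Rates of convergence for the $s$-fractional heat flows}\label{sec:main}
We now collect the previous results. In this section $S_s=S_s^\Omega$.

\subsection{The main results}
We begin with the characterization of the linear rate.

\begin{theorem}\label{main}
For a bounded open set $\Omega\subset\R^d$ the following statements are equivalent.
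\begin{itemize}
\item[(i)] (Geometry) $\Omega$ is rapidly exhaustible.
\item[(ii)] (Complete expansion) There are bounded symmetric operators $U_k(t)$ on $L^2(\Omega)$, with $U_0=S_0$, such that for all $n\ge1$ and $T,\delta>0$ there is $C>0$ with
$$
\Big\|S_s(t)f-\sum_{k=0}^{n-1}s^kU_k(t)f\Big\|_2\le Cs^n\|f\|_{H^\ep(\Omega)}
$$
whenever $s\in(0,1)$, $t\in[0,T]$, $\ep\in[0,1]$, $t+\ep\ge\delta$ and $f\in H^\ep(\Omega)$.
\item[(iii)] (Linear rate) For all $T,\ep>0$, $1\le q<\infty$ and $f\in H^\ep(\Omega)\cap L^\infty(\Omega)$,
$$
\sup_{0\le t\le T}\|S_s(t)f-S_0(t)f\|_q=O(s)\qquad\text{as }s\to0^+ .
$$
\item[(iv)] (Some rate for one datum) There are $T,\gamma>0$ such that, for all $1\le q<\infty$,
$$
\sup_{0\le t\le T}\|S_s(t)\chi_\Omega-S_0(t)\chi_\Omega\|_q=O(s^\gamma)\qquad\text{as }s\to0^+ .
$$
\end{itemize}
\end{theorem}

In terms of the modulus of continuity of $\chi_\Omega$ there is a dichotomy.

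\begin{theorem}\label{threshold}
Let $\omega:[0,1]\to[0,+\infty)$ be continuous, concave and strictly increasing, with $\omega(0)=0$. Consider the bounded open sets $\Omega\subset\R^d$ for which $|\Omega\triangle(\Omega+h)|=O(\omega(|h|))$ as $h\to0$.
\begin{itemize}
\item[(a)] If $\omega(r)=O(r^\sigma)$ for some $\sigma>0$, all of them satisfy the statements of Theorem \ref{main}, as well as the explicit estimate \eqref{quantest}.
\item[(b)] Otherwise, for one of them there are $f\in\Cc(\Omega)$ and $t>0$ such that
$$
\liminf_{s\to0^+}\|S_s(t)f-S_0(t)f\|_2>0 .
$$
\end{itemize}
\end{theorem}

The last result says that the expansion is only asymptotic, whatever the datum.

\begin{theorem}\label{divergence}
Let $\Omega$ have finite fractional perimeter of some order, and let $f\in L^2(\Omega)\setminus\{0\}$. Then the series $\sum_ns^nU_n(t)f$ has zero radius of convergence in $L^2(\Omega)$ for all $t$ in a dense $G_\delta$ subset of $(0,+\infty)$.
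\end{theorem}

\begin{remark}\label{rem:optimal}
The linear rate in operator norm cannot be improved on any set. Indeed, $|z|^{-2s}\ge1+s$ for $|z|\le\frac12$, and $\|j_s-j_0\|_1\le Cs$. Hence $\E_s(v,v)\ge(1+s)\E_0(v,v)-Cs\|v\|_2^2$. Let $\lambda_j(s)$ be the $j$-th eigenvalue of $A_s$. For a fixed large $j$, the min-max principle gives $\lambda_j(s)\ge\lambda_j(0)+s$. Therefore
$$
\|S_s(t)-S_0(t)\|_{L^2\to L^2}\ge e^{-t\lambda_j(0)}(1-e^{-ts}).
$$
\end{remark}

\begin{remark}\label{rem:source}
The convergence theorem of \cite{CDKNP} extends to all rapidly exhaustible sets. Let $f_s\to f_0$ in $L^2(\Omega)$ with $\E_s(f_s,f_s)$ bounded, and let $u^s(t):=S_s(t)f_s$. Then $f_0\in\HH^0_0(\Omega)$ by Fatou's lemma. For $t>0$, $S_s(t)$ converges in norm by (ii). So does $A_sS_s(t)$, which is a continuous function of $S_s(t)$. Thus $u^s(t)\to u^0(t)$ and the energies converge at every positive time, whether or not the data are well prepared. Moreover
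$$
2\int_0^T\|\partial_tu^s\|_2^2\ud t=\E_s(f_s,f_s)-\E_s(u^s(T),u^s(T)).
$$
Hence $u^s\to u^0$ weakly in $H^1([0,T];L^2(\Omega))$, and strongly if $\E_s(f_s,f_s)\to\E_0(f_0,f_0)$. If $\Omega$ has finite fractional perimeter and $f_s=f\in H^\ep(\Omega)$ with $\ep>0$, then \eqref{quantest} gives the rate $O(s)$ in $C^1([0,T];L^2(\Omega))$.
\end{remark}

\begin{remark}\label{rem:eigen}
On a rapidly exhaustible set each $\lambda_j(s)$ has a complete asymptotic expansion in powers of $s$. Indeed, the eigenvalues of an analytic self-adjoint family which issue from an isolated eigenvalue of finite multiplicity form analytic branches \cite[Chapter VII]{K}. So the $j$-th largest eigenvalue of $\sum_{k<n}s^kU_k(1)$ is a convergent power series for small $s\ge0$. By (ii) and the min-max principle, it differs from $e^{-\lambda_j(s)}$ by $O(s^n)$.
\end{remark}

\subsection{Proof of Theorem \ref{main}}
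\emph{(i) implies (ii).} By \eqref{average}, the sets $E_\sigma$ satisfy
$$
|E_\sigma\triangle(E_\sigma+h)|\le C\min\{1,|h|^\sigma/\sigma\}\le C(|h|^\sigma/\sigma)^\sigma\le C|h|^{\sigma^2}.
$$
Replacing $E_\sigma$ with $E_{\sqrt\sigma}$, we may assume that $E_\sigma$ satisfies \eqref{H} with $M$ independent of $\sigma$. We still have $|\Omega\setminus E_\sigma|=O(\sigma^\infty)$. Let $U^\sigma_k$ be the operators of Theorem \ref{quant} for $E_\sigma$. For a family of operators $W(t)$ put
$$
\|W\|_*:=\sup\big\{\|W(t)f\|_2:\ t\in[0,T],\ \ep\in[0,1],\ t+\ep\ge\delta,\ \|f\|_{H^\ep(\Omega)}\le1\big\}.
$$
Then $\|U^\sigma_k\|_*<+\infty$. For every $n$ and all sufficiently small $\sigma$, Theorem \ref{quant} and Proposition \ref{compare} give
\begin{equation}\label{approx}
\Big\|S_s-\sum_{k<n}s^kU^\sigma_k\Big\|_*\le C_n\sigma^{6n}\qquad\text{for }0\le s\le\sigma^{12}.
\end{equation}
If $\sigma'\in[\sigma/2,\sigma]$, the polynomial $\sum_{k<n}s^k(U_k^\sigma-U_k^{\sigma'})$ is therefore $O(\sigma^{6n})$ on $[0,(\sigma/2)^{12}]$. By Lagrange interpolation, $\|U^\sigma_k-U^{\sigma'}_k\|_*\le C_n\sigma^{6n-12k}$. Since $n>k$ is arbitrary, a dyadic summation shows that $U^\sigma_k$ has a limit $U_k$ as $\sigma\to0^+$, and that $\|U_k^\sigma-U_k\|_*=O(\sigma^\infty)$.

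The limit does not depend on $T$ and $\delta$. It is symmetric, and $U_0=S_0$ by \eqref{approx} with $s=0$. Finally we use \eqref{approx} with $2n$ terms and $\sigma=s^{1/12}$. This gives $\|S_s-\sum_{k<2n}s^kU_k\|_*=O(s^n)$, and (ii) follows.

\medskip
\emph{(ii) implies (iii).} Write $u^s:=S_s(t)f$ and $u_k:=U_k(t)f$. All the bounds below are uniform in $t\in[0,T]$. By Lemma \ref{hyper}, $\|u^s\|_\infty\le C$. We write the expansion at the points $s,2s,\dots,ns$ and invert the Vandermonde matrix. For $1\le k<n$, this shows that $s^ku_k$ is the sum of a function bounded by $C_n$ and a function of $L^2$ norm $O(s^n)$. Hence
$$
|\{|u_k|>(C_n+1)s^{-k}\}|=O(s^{2n}).
$$
As $n$ is arbitrary, $u_k$ is bounded in $L^q$ for every $q<\infty$. Now fix $q\ge2$. The remainder $u^s-\sum_{k<n}s^ku_k$ is bounded in $L^{2q}$ and is $O(s^n)$ in $L^2$. By interpolation it is $O(s)$ in $L^q$ if $n$ is large. This proves (iii).

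\medskip
\emph{(iii) implies (iv)} because $\chi_\Omega\in H^1(\Omega)\cap L^\infty(\Omega)$.

\medskip
\emph{(iv) implies (i).} We may assume $\gamma\le1$. Write $\chi:=\chi_\Omega$ and $u^s(t):=S_s(t)\chi$. We first claim that
\begin{equation}\label{initial}
\|\chi-u^0(t)\|_2^2\le Ct^{\gamma/2}\qquad\text{for small }t .
\end{equation}
For $\nu\ge2\lambda$ let
$$
\Phi_s(\nu):=\min_{v\in\HH^s_0(\Omega)}\Big\{\|\chi-v\|_2^2+\frac1\nu\E_s(v,v)\Big\}=|\Omega|-\int_0^\infty\nu e^{-\nu t}\langle u^s(t),\chi\rangle\ud t .
$$
The minimizer is $\nu(\nu+A_s)^{-1}\chi$, and its norm is at most $2\|\chi\|_2$. By (iv),
$$
|\Phi_s(\nu)-\Phi_0(\nu)|\le Cs^\gamma+Ce^{-\nu T/2}.
$$
On the other hand, $|z|^{-2s}\ge2$ for $|z|\le2^{-1/(2s)}$, and the integral of $|z|^{-d}$ over the rest of $B_1$ equals $C/s$. Hence $\E_s(v,v)\ge2\E_0(v,v)-Cs^{-1}\|v\|_2^2$, which gives $\Phi_s(2\nu)\ge\Phi_0(\nu)-C/(s\nu)$. With $s=\nu^{-1/2}$ we obtain, for large $\nu$,
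$$
\Phi_0(\nu)\le\Phi_0(2\nu)+C\nu^{-\gamma/2}.
$$
Since $\Phi_0(\nu)\to0$ as $\nu\to+\infty$, iteration yields $\Phi_0(\nu)\le C\nu^{-\gamma/2}$. Now $\Phi_0(1/t)=\langle tA_0(1+tA_0)^{-1}\chi,\chi\rangle$, $A_0\ge-\lambda$, and $(1-e^{-y})^2\le2y/(1+y)$ for $y\ge0$. The spectral theorem gives $\|\chi-u^0(t)\|^2_2\le2\Phi_0(1/t)+Ct$, and \eqref{initial} follows.

For small $s$ let $t:=e^{-1/s}$ and $w:=u^s(t)$. For every $q$ we have
$$
|\Omega\cap\{w\le\tfrac12\}|\le16\|\chi-u^0(t)\|_2^2+4^q\|u^s(t)-u^0(t)\|_q^q .
$$
By \eqref{initial} and (iv), this measure is $O(s^\infty)$. The spectral theorem also gives $\Q_s(w,w)\le C/t$. Since $D_hw$ vanishes outside a set of measure $2|\Omega|$, \eqref{average} implies
$$
\|D_hw\|_1\le C\min\{1,e^{1/(2s)}|h|^s\}\le C\min\{1,|h|^{s^2}\}\qquad(h\in\R^d).
$$
Put $\sigma:=s^2/2$. By the layer cake formula,
$$
2\int_{1/4}^{1/2}P_\sigma(\{w>\eta\})\ud\eta\le\int_{\R^d}\frac{\|D_hw\|_1}{|h|^{d+\sigma}}\ud h\le\frac C\sigma .
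$$
So for some $\eta\in(\frac14,\frac12)$ the set $E_\sigma:=\{w>\eta\}\subset\Omega$ has $P_\sigma(E_\sigma)\le C/\sigma$. Moreover $|\Omega\setminus E_\sigma|=O(s^\infty)=O(\sigma^\infty)$.\qed

\subsection{Proof of Theorem \ref{threshold}}
Part (a) follows from Remark \ref{rem:class} and Theorems \ref{quant} and \ref{main}. For (b) we build a null set which is visible to the energy of order zero. We then surround it with holes which matter for every $s>0$ but are almost negligible for $s=0$. The use of sparse holes to exclude $H^s$ functions is classical; see \cite{HM} and the references therein.

\medskip
\emph{Step 1: the null set.} Let $Q:=(0,1)^d$ and $\HH:=\HH^0_0(Q)$, with $\|u\|_\HH^2:=\|u\|_2^2+\Q_0(u,u)$. We define decreasing finite unions $Z_j$ of closed dyadic cubes, and we put $\mu_j:=\chi_{Z_j}/|Z_j|$. Let $Z_0:=\overline Q$. To obtain $Z_{j+1}$, divide $Z_j$ into small equal dyadic cubes and keep in each of them one corner cube of half the side.

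As the mesh tends to zero, $\mu_{j+1}$ converges to $\mu_j$ weakly in $L^2$. By compactness of the embedding, it converges strongly in the dual $\HH'$. We choose the mesh so that $\|\mu_{j+1}-\mu_j\|_{\HH'}\le2^{-j}$. Then $|Z_j|=2^{-dj}$, and $\mu_j\to\mu$ in $\HH'$ with
$$
\|\mu\|_{\HH'}\le3,\qquad\mu(\chi_Q)=1 .
$$

\emph{Step 2: the holes.} Let $j\ge3$. By the assumption on $\omega$, there are arbitrarily small $h_j\le2^{-j^2}$ with $\omega(h_j)\ge h_j^{1/j}$. Let $l_j$ be the integer power of $2$ such that
$$
2^{-d}h_j^{2/j}<\vartheta_j:=(h_j/l_j)^d\le h_j^{2/j}.
$$
Then $h_j<l_j\le2h_j^{1/3}$ and $\vartheta_j\le2^{-j}\omega(h_j)$. If $h_j$ is small, $Z_j$ is a union of dyadic cells of side $l_j$. Let $H_j$ be the union of the closed cubes of side $h_j$ concentric with these cells. We set
$$
H:=\bigcup_{j\ge3}H_j,\qquad\Omega:=Q\setminus\Big(H\cup\bigcap_jZ_j\Big).
$$
Since $H_i\subset Z_j$ for $i\ge j$, the removed set is closed. So $\Omega$ is open, and $\chi_\Omega=\chi_Q-\chi_H$ a.e. By the concavity and monotonicity of $\omega$,
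$$
|H\triangle(H+h)|\le C\sum_j\vartheta_j\min\{1,|h|/h_j\}\le C\omega(|h|)\qquad(|h|\le1).
$$
Since also $|h|\le C\omega(|h|)$, the set $\Omega$ belongs to the required class. The first inequality also gives $\|\chi_H\|_\HH^2\le C\sum_j\vartheta_j\log(e/h_j)$. This is at most $\frac1{16}$ if the $h_j$ are small enough. Hence $\chi_\Omega\in\HH^0_0(\Omega)$ and $\mu(\chi_\Omega)\ge\frac14$.

\medskip
\emph{Step 3: $\mu$ vanishes on $\HH_0^s(\Omega)$ for every $s>0$.} Let $u\in\HH^s_0(\Omega)$. If $q$ is a cell of side $l_j$ in $Z_j$ and $q'$ is its hole, then
$$
\int_qu^2\ud x=h_j^{-d}\int_q\int_{q'}|u(x)-u(y)|^2\ud y\ud x\le C\vartheta_j^{-1}l_j^{2s}\int_q\int_q\frac{|u(x)-u(y)|^2}{|x-y|^{d+2s}}\ud y\ud x .
$$
We sum over the cells and use $|Z_j|^{-1}\le h_j^{-d/j}$. This gives
$$
|\langle\mu_j,u\rangle|^2\le|Z_j|^{-1}\int_{Z_j}u^2\ud x\le Ch_j^{2s/3-(d+2)/j}[u]_s^2\to0\qquad\text{as }j\to+\infty .
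$$

\emph{Step 4: conclusion.} As $t\to0^+$, $S_0(t)\chi_\Omega\to\chi_\Omega$ in $\HH$. Hence $\mu(S_0(t)\chi_\Omega)\neq0$ for some $t>0$. The operators $S_s(t)$ are bounded from $L^2(\Omega)$ to $\HH$ uniformly in $s\in[0,1)$, because $\Q_0\le\Q_s$. By density there is $f\in\Cc(\Omega)$ with $\mu(S_0(t)f)\ne0$. If $S_s(t)f\to S_0(t)f$ in $L^2$ along a sequence $s\to0^+$, the convergence would also be weak in $\HH$. This contradicts Step 3.\qed

\subsection{Proof of Theorem \ref{divergence}}
We use Section \ref{sec:quant} with $E=\Omega$, and we extend $\langle\cdot,\cdot\rangle$ bilinearly to complex functions. By Proposition \ref{smoothing}(i) there is $\theta>0$ such that, for all small $s\ge0$, every eigenfunction of $A_s$ belongs to $X_\theta$. By \eqref{hierarchy}, \eqref{quantest} and density, the functions $u_n(t):=U_n(t)f$ are continuous for $t>0$ and satisfy
\begin{equation}\label{weakh}
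\frac{\mathrm d}{\mathrm dt}\langle u_n,\ffi\rangle=-\sum_{k=0}^n\langle u_{n-k},L_k\ffi\rangle\qquad(\ffi\in X_\theta).
\end{equation}
The times at which the radius of convergence is positive form the union, over $N\in\N$, of the relatively closed sets $\{t>0:\|u_n(t)\|_2\le N^{n+1}\text{ for all }n\}$. By Baire's theorem, it is enough to show that $f=0$ if one of these sets contains a nondegenerate compact interval $I$.

In that case, for some small $\rho>0$, the function $v(s,t):=\sum_ns^nu_n(t)$ is bounded and continuous on $\{|s|\le2\rho\}\times I$, and it is holomorphic in $s$. By \eqref{weakh},
\begin{equation}\label{weakv}
\frac{\mathrm d}{\mathrm dt}\langle v,\ffi\rangle=-\langle v,L(s)\ffi\rangle\qquad(\ffi\in X_\theta).
\end{equation}

\emph{Step 1: $v$ is entire in $t$.} We follow Bernstein's argument for separately analytic functions (see \cite{S}). For $s\in J:=[-\rho,-\rho/2]$ the kernel in \eqref{Ls} is integrable. So $L(s)$ extends to a symmetric operator on $L^2(\Omega)$, bounded uniformly in $s\in J$. By \eqref{weakv}, $\|\partial_t^mv\|_2\le C^{m+1}$ on $J\times I$.

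Let $\mathsf T_m$ be the Chebyshev polynomials of $I$, and let $c_m(s)$ be the corresponding coefficients of $v(s,\cdot)$. They are holomorphic and uniformly bounded for $|s|<2\rho$. Since $\mathsf T_m$ is orthogonal to the polynomials of lower degree, Taylor's formula gives $\|c_m(s)\|_2\le C^{m+1}/m!$ on $J$. The function $\log\|c_m\|_2$ is subharmonic, and the harmonic measure of $J$ in $\{|s|<2\rho\}\setminus J$ is at least some $\beta>0$ for $|s|\le\rho$. Hence
$$
\|c_m(s)\|_2\le C^{m+1}(m!)^{-\beta}\qquad(|s|\le\rho).
$$
As $|\mathsf T_m(t)|\le C^m(1+|t|)^m$, the series $\sum_mc_m(s)\mathsf T_m(t)$ extends $v$ holomorphically to $\{|s|<\rho\}\times\mathbb C$. By analytic continuation, \eqref{weakv} holds for all $t\in\R$.

\medskip
\emph{Step 2: $v(s,0)=f$.} Write $v=\sum_ns^nv_n(t)$. The functions $v_n$ solve \eqref{weakh} on $\R$ and agree with $u_n$ on $I$. Suppose that $v_k=u_k$ on $(0,+\infty)$ for all $k<n$, and let $e$ be an eigenfunction of $A_0$. Then $\langle v_n-u_n,e\rangle$ solves a homogeneous linear ordinary differential equation on $(0,+\infty)$ and vanishes on $I$. So it vanishes identically. By induction, $v_n=u_n$ on $(0,+\infty)$ for all $n$.

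For $\ffi\in\Cc(\Omega)$ we deduce that $\langle v_n(0),\ffi\rangle=\lim_{t\to0^+}\langle f,U_n(t)\ffi\rangle$. This limit is $\langle f,\ffi\rangle$ for $n=0$ and is $0$ for $n\ge1$. Thus $v(s,0)=f$.

\medskip
\emph{Step 3: conclusion.} Let $s\in(0,\rho)$. Testing \eqref{weakv} on $[-1,0]$ with the eigenfunctions of $A_s$ gives $f=v(s,0)=S_s(1)v(s,-1)$. Theorem \ref{rigid} now yields $f=0$.\qed

\end{document}
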